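# Compositional asymmetry of disordered structure: A range-independent number of special microscopic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a binary alloy with odd multibody interactions, short-range order generally differs between compositions $x$ and $1-x$. This asymmetry has been approximated, at high temperature and near $x=1/2$, from the energies of a few special states chosen without knowledge of the interactions. We determine how many states a controlled prediction requires, for absolutely summable interactions of bounded body order and unknown, possibly infinite, range. Two fixed states give the asymmetry exactly to first order in $1/T$, and no finite number of fixed states gives the second order. Drawing the states at random removes this barrier. Above a temperature set by the interaction strength, $O(\varepsilon^{-1}\log\varepsilon^{-1})$ incommensurate concentration waves give the full asymmetry with error $O(\varepsilon)$ at every composition. This number does not depend on the range or on the number of clusters, and it is optimal up to the logarithm. At lower temperatures, down to the first singularity of the disordered phase, the same energies give an error that vanishes as a power of $\varepsilon$.

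## I. Introduction

The equilibrium structure of a substitutional alloy is a canonical average over exponentially many configurations. The usual route to it is to fit a cluster expansion [1] to the energies of selected structures and then to sample it by Monte Carlo simulation. The fit needs a list of candidate clusters. Compressive sensing [2] reduces the number of energies when few candidates matter, but its guarantees still depend on the length of the list, and hence on an assumed range. For the perfectly random alloy, one special quasirandom structure [3] gives the energy without any fit. One would like a similar description of short-range order.

Yuge [4] proposed such a description for the compositional asymmetry. It uses five special microscopic states, determined by the lattice alone, two of which dominate the asymmetry. The formula rests on a Gaussian approximation to the density of states, applies near equiatomic composition, and has no error bound. In the reported test it agrees with simulation above about 800 K for a system that orders near 150 K, and the inclusion of higher moments was left open. Yuge and Ohta [5] later added the term of second order in $1/T$. Its exact evaluation takes as many states as the rank of a matrix indexed by clusters, and higher orders were again left open. Ohta, Miyake and Yuge [6] extended the second-order formula to all compositions, but only for pair interactions, which produce no asymmetry.

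In the present study we treat all orders and all compositions, with rigorous error bounds and no list of clusters. We show that two fixed states already attain the best order of error available to any finite fixed family (Results 1 and 4). We then construct a random family that reaches any accuracy with a number of states independent of the range (Results 2 and 3), and show that this number is nearly minimal (Result 4).

Several ingredients are known. The first-order coefficient is the classical high-temperature result [7] with concentration-dependent pair interactions [8], and concentration waves are a standard probe of ordering [9]. Summation over trees is standard in cluster expansions. Random hashing followed by a median comes from streaming and sparse Fourier algorithms [10,11], and the continuation of a truncated series follows the interpolation method [12]. The new step is to show that thermal averages at fixed composition survive an incommensurate folding of the lattice, and then depend stably on data that few energies supply.

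## II. Derivation and discussions

### Setting

Consider a Bravais lattice, identified with $\mathbb Z^d$, with occupations $\sigma_i=\pm1$ and mean spin $m=2x-1$. The Hamiltonian is $H=\sum_AJ_A\sigma_A$, where $\sigma_A=\prod_{i\in A}\sigma_i$. The couplings are translation invariant and vanish for $|A|>p$, with $p\ge3$ fixed. We assume only

$$
0<\|J\|:=\sum_{A\ni0,\ |A|\ge2}|J_A|<\infty .
$$

We write $\|J_{\rm o}\|$ for the same sum restricted to odd $|A|$. Throughout, $C$ denotes constants that depend only on $p$.

A *state* is a translation-invariant distribution of configurations, specified by its correlation functions. This includes periodic supercells and the partial averages used in Ref. [4]. We are given only the energies per site, $e$, of states chosen in advance. The quantities to be predicted are the equilibrium pair correlation $Q_r(m,\beta)=\langle\sigma_0\sigma_r\rangle$, for $r\ne0$, and its asymmetry

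$$
\Delta_r(m,\beta)=Q_r(m,\beta)-Q_r(-m,\beta).
$$

Reversing all spins shows that $m\to-m$ is equivalent to reversing the sign of the odd couplings.

Our special states are concentration waves. Given $\theta\in[0,1)^d$ and a profile $s:\mathbb R/\mathbb Z\to[-1,1]$, draw a uniform phase $t$, and then draw the spins independently with means $s(t+\theta\cdot i)$. The correlations are

$$
\langle\sigma_A\rangle=\int_0^1dt\prod_{i\in A}s(t+\theta\cdot i). \tag{1}
$$

It is convenient to list clusters as *shapes* $g=(g_1,\dots,g_\ell)$ with $g_1=0$ and $2\le\ell\le p$. Put $\nu_\ell(g)=J_{\{g_1,\dots,g_\ell\}}/(\ell-1)!$ if the entries are distinct, and $\nu_\ell(g)=0$ otherwise. We call $\nu=(\nu_\ell)$ the kernel. Its norm is $\|\nu\|:=\sum_\ell\|\nu_\ell\|_1=\|J\|$.

### Expansion in trees

Absorb the chemical potential and the single-site coupling into $z\in[-1,1]$, the mean spin of the non-interacting system. For $R=\{0\}$ or $\{0,r\}$,

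$$
\langle\sigma_R\rangle=z^{|R|}+\sum_{n\ge1}(-\beta)^nS_n,\qquad
S_n=\frac1{n!}\sum_{A_1,\dots,A_n}J_{A_1}\cdots J_{A_n}\,\kappa_z(\sigma_R,\sigma_{A_1},\dots,\sigma_{A_n}), \tag{2}
$$

where $\kappa_z$ is the joint cumulant for independent spins. We use the following bound [13]: the joint cumulant of $n+1$ variables bounded by 1 is at most $2^n$ times the number of spanning trees of their dependency graph. Here two clusters are adjacent in that graph when they share a site.

Let $\tau$ consist of a labelled tree on $\{0,\dots,n\}$ rooted at 0, together with, for each $j\ge1$, a size $\ell_j$ and an index $a_j$ that selects one point of the parent of $j$. Given shapes $g^{(1)},\dots,g^{(n)}$, let $y_{0,a}$ be the sites of $A_0=R$, and set

$$
y_{j,a}=y_{{\rm parent}(j),a_j}+g^{(j)}_a,\qquad A_j=\{y_{j,a}\}_a .
$$

A given list $A_1,\dots,A_n$ arises in $N\prod_j(\ell_j-1)!$ ways, where

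$$
N=\sum_{\rm trees}\ \prod_{{\rm edges}\ ij}|A_i\cap A_j| .
$$

Indeed, one chooses a tree, a shared site for each edge, and an ordering of the remaining sites of each cluster. Therefore

$$
S_n[\nu]=\frac1{n!}\sum_\tau\sum_{g^{(1)},\dots,g^{(n)}}F\,\prod_{j=1}^n\nu_{\ell_j}(g^{(j)}),\qquad F=\frac{\kappa_z}{N}. \tag{3}
$$

The weight $F$ depends only on which of the at most $pn+2$ points coincide. Since $N$ is at least the number of spanning trees, $|F|\le2^n$ on $[-1,1]$. As $F$ is a polynomial in $z$ of degree at most $pn+2$, Bernstein's growth inequality gives $|F|\le2^n5^{pn+2}$ for complex $|z|\le2$.

We shall also use Eq. (3) for kernels on a ring $\mathbb Z_P$. There, in the $n$th term, two points are *declared* to coincide when their cyclic distance is at most $2n+2$. If this is not an equivalence relation, or if it joins two points of one cluster, we set $F=0$. Otherwise the classes are treated as sites and $F$ is defined as before.

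There are $(n+1)^{n-1}\le e^nn!$ trees and at most $p^n$ choices of the $a_j$. On both the lattice and the ring, for any complex kernel and $|z|\le2$, we obtain

$$
|S_n[\nu]|\le25\,(c_p\|\nu\|)^n,\qquad c_p=2ep\,5^p . \tag{4}
$$

Put $\beta_0=1/(500c_p\|J\|)$. The bound (4) also holds in finite volume, which justifies Eq. (2) in the thermodynamic limit for $0\le\beta\le\beta_0$. Dobrushin's condition $(p-1)\beta\|J\|<1$ holds there [14], so the Gibbs state is unique for every chemical potential.

### Stability at fixed composition

Let $\Gamma$ be a set of index pairs $a<a'$. The *marginal* $\nu_{\ell,\Gamma}(v)$ is the sum of $\nu_\ell(g)$ over shapes with $g_{a'}-g_a=v_{aa'}$ for all $(a,a')\in\Gamma$. Empty $\Gamma$ gives the total sum. Define

$$
\|\nu\|_*=\sum_\ell\max_{\Gamma,v}|\nu_{\ell,\Gamma}(v)|\le\|\nu\| .
$$

For two kernels of norm at most $2\|J\|$, both on the lattice or both on the ring, we claim that

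$$
|S_n[\nu']-S_n[\nu'']|\le Cn^Cc_p^n(2\|J\|)^{n-1}\|\nu'-\nu''\|_* . \tag{5}
$$

To see this, replace one factor of Eq. (3) at a time. Fix $\tau$ and all shapes except the shape $g$ that carries $\nu'-\nu''$. Every point then lies at a fixed vector plus one of the $g_a$, where points that do not move use $g_1=0$. Two points with the same $a$ keep their separation. Points with $a<a'$ can coincide only if $g_{a'}-g_a$ belongs to a fixed set $E_{aa'}$ of at most $(pn+2)^2(4n+5)$ elements.

Thus $F$ depends on $g$ only through which element of $E_{aa'}$, if any, each difference equals. Write $F$ as a sum over these alternatives, and replace the indicator of "none" by $1-\sum_{v\in E_{aa'}}\mathbf 1[g_{a'}-g_a=v]$. This expresses $F$ as a combination of the indicators that define marginals. The coefficients have total modulus at most

$$
\max|F|\prod_{a<a'}(2|E_{aa'}|+1)\le Cn^C\max|F| .
$$

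Summing over $\tau$ and the other shapes, as for Eq. (4), proves Eq. (5).

We next fix the composition. Write the series (2) for $R=\{0\}$ and $R=\{0,r\}$ as $z+f_1(z)$ and $z^2+f_2(z)$. For complex $|\beta|\le\beta_0$ and kernel norm at most $2\|J\|$, Eq. (4) gives $|f_{1,2}|\le1/8$ on $|z|\le2$. Hence $|f'_{1,2}|\le1/4$ on $|z|\le3/2$. For $m\in[-1,1]$, the map $z\mapsto m-f_1(z)$ is a contraction of the latter disc. Call its fixed point $z_m$, and define

$$
\mathcal Q[\nu](m,\beta)=z_m^2+f_2(z_m). \tag{6}
$$

This is analytic in $\beta$ and in the kernel. For the physical kernel and real $\beta$, we have $f_1(\pm1)=0$, so $z_m\in[-1,1]$ and $\mathcal Q[\nu]=Q_r$.

Changing $f_1$ and $f_2$ by at most $\eta$ moves $z_m$ by at most $4\eta/3$, and moves $\mathcal Q$ by at most $6\eta$. With Eq. (5), this gives

$$
|\mathcal Q[\nu']-\mathcal Q[\nu'']|\le C|\beta|\,\|\nu'-\nu''\|_* . \tag{7}
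$$

In particular $|\Delta_r|\le C|\beta|\,\|\nu_{\rm o}\|_*$, where $\nu_{\rm o}$ is the part of $\nu$ with odd $\ell$. By Cauchy's estimates, the Taylor remainder of $\Delta_r$ after order $j=1$ or $2$ is at most

$$
C|\beta|^{j+1}\|J\|^j\|\nu_{\rm o}\|_* . \tag{8}
$$

### Two fixed states

Expand $H$ in $\phi_i=\sigma_i-m$ and absorb the linear terms into the chemical potential. The remainder $H'$ consists of products of two or more distinct $\phi_i$, with pair coefficients

$$
V_r(m)=\sum_{A\supseteq\{0,r\}}J_Am^{|A|-2}.
$$

Let $\langle\cdot\rangle_0$ denote the average over independent spins of mean $m$. Since $\langle\phi_0H'\rangle_0=0$, the field needed to hold the composition is $O(\beta^2)$. Since $\langle\phi_0\phi_r\phi_i\rangle_0=0$ for every $i$, this field enters $Q_r$ only at third order. Thus

$$
Q_r=m^2-\beta(1-m^2)^2V_r(m)+\tfrac12\beta^2\langle\phi_0\phi_rH'^2\rangle_0+O(\beta^3). \tag{9}
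$$

Take the profile $s(t)=\xi+\eta\cos2\pi t$, with $|\xi|+|\eta|\le1$. By Eq. (1), the integral $\int2\cos(2\pi\theta\cdot r)\,e\,d\theta$ is a polynomial in $(\xi,\eta)$ of degree at most $p$, and its $\eta^2$ coefficient is $V_r(\xi)/2$. By polynomial interpolation, $V_r(m)-V_r(-m)$ is therefore the integral of $e$ against a finite signed measure on states, of total mass zero. The positive and negative parts of this measure, each of mass $Z$, define two states after normalization. Equations (8) and (9) give the following.

**Result 1.** *There are two states, with energies $e_\pm$, and a number $Z$, all determined by $d,p,r,m$, such that for $0\le\beta\le\beta_0$*

$$
\left|\Delta_r+\beta(1-m^2)^2Z\,(e_+-e_-)\right|\le C\beta^2\|J\|\,\|J_{\rm o}\| . \tag{10}
$$

For $p\le4$, one pair of equiatomic states serves all compositions. Draw $\xi=\pm1$ with equal probability, draw $\theta$ with density $1+\xi\cos(2\pi\theta\cdot r)$, and use $s(t)=(\xi+\cos2\pi t)/2$. The correlation of a triplet is then $1/32$ times the number of its edges equal to $\pm r$. This state and its spin-reversed image satisfy Eq. (10) with $Z=32m$.

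### Folding the lattice by a random wave vector

We now go beyond first order. Fix $0<\varepsilon\le1/2$, let $P$ be the smallest prime not below $\varepsilon^{-2}$, and draw $\theta$ uniformly. Label the sites by $h_t(i)=\lfloor P(t+\theta\cdot i)\rfloor\bmod P$. Define a kernel on $\mathbb Z_P$ by

$$
\mu_\ell(b)=\sum_g\nu_\ell(g)\int_0^1dt\ \mathbf 1\big[h_t(g_a)-h_t(0)=b_a\text{ for all }a\big]. \tag{11}
$$

Clearly $\|\mu_\ell\|_1\le\|\nu_\ell\|_1$. On the ring we place the root sites $0$ and $r$ at $0$ and $\lfloor P\theta\cdot r\rfloor$.

Substituting Eq. (11) into Eq. (3) shows that $S_n[\mu]$ is the same sum as $S_n[\nu]$, except that $F$ is evaluated at the ring positions and averaged over $n$ phases. Each step along the tree makes a rounding error below 1. The ring position of a point $y$ therefore differs from $P\theta\cdot y$ by less than $n+1$, modulo $P$.

It follows that points which coincide on the lattice are always declared to coincide on the ring. Distinct points $y,y'$ can be declared to coincide only if $\theta\cdot(y-y')$ lies within $(4n+4)/P$ of an integer. Call such a pair *bad*. Because $\theta\cdot(y-y')$ is uniform modulo 1, a pair is bad with probability at most $(8n+8)/P$, *however far apart the two points are*. If no pair is bad, the two values of $F$ agree.

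Let $\bar\nu$ be any nonnegative kernel of norm at most $2\|J\|$, chosen independently of $\theta$. Define

$$
W=\sum_R\sum_{n\ge1}\frac{\beta_0^n}{n!}\,2^{n+1}5^{pn+2}\sum_\tau\sum_{g^{(1)},\dots,g^{(n)}}\mathbf 1[\text{some pair is bad}]\prod_j\bar\nu_{\ell_j}(g^{(j)}).
$$

Counting as in Eq. (4), the mean of $W$ is at most

$$
100\sum_{n\ge1}250^{-n}(pn+2)^2\,\frac{8n+8}{P}\le\frac CP .
$$

By Markov's inequality, $W\le C\varepsilon$ with probability at least $1-\varepsilon/2$.

For any kernel $\nu'$ with $|\nu'|\le\bar\nu$, folding changes $f_1$ and $f_2$ by at most $W|\beta|/\beta_0$. On the above event, therefore,

$$
|\mathcal Q[\text{folded }\nu']-\mathcal Q[\nu']|\le C\varepsilon|\beta|\,\|J\| \tag{12}
$$

for all such $\nu'$, all $m$ and all $|\beta|\le\beta_0$.

### Reading the marginals from energies

Use profiles that are constant on the $P$ arcs $[u/P,(u+1)/P)$, regarded as functions on $\mathbb Z_P$. By Eqs. (1) and (11), the part of $e$ of degree $\ell\ge2$ in $s$ is $\Psi_\ell(s,\dots,s)/\ell$, where

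$$
\Psi_\ell(s_1,\dots,s_\ell)=\sum_b\mu_\ell(b)\,\frac1P\sum_{u\in\mathbb Z_P}\prod_as_a(u+b_a).
$$

This form is symmetric, because $J_A$ is translation invariant and does not depend on the ordering of $A$.

Put $\omega=e^{2\pi\mathrm i/P}$. For $s_a(u)=\omega^{\alpha_au}$ with $\sum_a\alpha_a=0$, the form equals the Fourier coefficient $\sum_b\mu_\ell(b)\omega^{\alpha\cdot b}$. Each such coefficient follows from the energies of at most $(p+1)4^p$ states. Splitting into real and imaginary parts takes $2^\ell$ choices, polarization takes $2^\ell$ signs, and isolating degree $\ell$ takes $p+1$ amplitudes. Explicitly, the profiles are

$$
s(u)=\frac{j}{p\ell}\sum_{a=1}^\ell\pm\,{\rm cs}_a\!\left(\frac{2\pi\alpha_au}{P}\right),\qquad j=0,\dots,p, \tag{13}
$$

where each ${\rm cs}_a$ is a cosine or a sine. Every Fourier coefficient of a marginal $\mu_{\ell,\Gamma}$ is of this type, since a linear combination of differences $b_{a'}-b_a$ has coefficients that sum to zero.

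Let $w=\lceil1/\varepsilon\rceil\le P$, and introduce the Fejér kernel

$$
\Phi(u)=\Big|\frac1w\sum_{j=0}^{w-1}\omega^{ju}\Big|^2=\sum_{|j|<w}\frac{w-|j|}{w^2}\,\omega^{ju}.
$$

It is nonnegative, satisfies $\Phi(0)=1$, and has mean $1/w$ on $\mathbb Z_P$. For each $(\ell,\Gamma)$, draw $\gamma\in\mathbb Z_P^\Gamma$ uniformly. The $w$ Fourier coefficients of $\mu_{\ell,\Gamma}$ at $0,\gamma,\dots,(w-1)\gamma$ determine, for every $v$,

$$
Y(v)=\sum_{v'}\mu_{\ell,\Gamma}(v')\,\Phi\big(\gamma\cdot(v'-v)\big).
$$

For $v'\ne v$ the argument of $\Phi$ is uniform, because $P$ is prime. The mean of $|Y(v)-\mu_{\ell,\Gamma}(v)|$ is thus at most $\|\mu_\ell\|_1/w$. This error exceeds $4\|\mu_\ell\|_1/w$ with probability at most $1/4$.

Repeat with $L$ independent choices of $\gamma$, and let $\tilde Y_{\ell,\Gamma}(v)$ be the median. By Hoeffding's inequality, its error exceeds the same bound with probability at most $e^{-L/8}$. There are at most $p(P+1)^{p^2}$ triples $(\ell,\Gamma,v)$. Taking $L=\lceil8\ln[2p(P+1)^{p^2}/\varepsilon]\rceil$ makes all the medians accurate with probability at least $1-\varepsilon/2$. The total number of states is at most $CwL\le C\varepsilon^{-1}\log\varepsilon^{-1}$.

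For each $\ell$, now solve the linear program

$$
\text{minimize }\lambda\quad\text{subject to}\quad\|\mu'_\ell\|_1\le\lambda,\qquad|\mu'_{\ell,\Gamma}(v)-\tilde Y_{\ell,\Gamma}(v)|\le\frac{4\lambda}{w}\ \text{ for all }\Gamma,v. \tag{14}
$$

When the medians are accurate, the true $\mu_\ell$ is feasible with $\lambda=\|\mu_\ell\|_1$. Any minimizer then satisfies

$$
\|\mu'_\ell\|_1\le\|\nu_\ell\|_1,\qquad\|\mu'_\ell-\mu_\ell\|_*\le8\varepsilon\|\nu_\ell\|_1 . \tag{15}
$$

### Expression for the asymmetry

Our prediction, which uses only the energies of the states (13), is

$$
\hat Q_r(m,\beta)=\mathcal Q[\mu'](m,\beta),\qquad\hat\Delta_r(m,\beta)=\hat Q_r(m,\beta)-\hat Q_r(-m,\beta). \tag{16}
$$

Equations (7), (12) and (15) bound the error of $\hat Q_r$ by $C\varepsilon|\beta|\|J\|$.

The asymmetry obeys a better bound. The weight $F$ has parity $(-1)^{|R|+\sum_j\ell_j}$ in $z$, so on the ring too, $m\to-m$ amounts to reversing the odd kernels. If $J_{\rm o}=0$, Eq. (15) gives $\hat\Delta_r=0=\Delta_r$.

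Otherwise, multiply the odd parts of $\nu,\mu,\mu'$ by a complex number $\chi$ with $|\chi|\le\Lambda=\|J\|/\|J_{\rm o}\|$. All norms stay below $2\|J\|$. Take $\bar\nu$ to be $|\nu|$ with its odd part multiplied by $\Lambda$. By Eqs. (7), (12) and (15), the error $\mathcal E(\chi)=\mathcal Q[\mu']-\mathcal Q[\nu]$ is analytic and bounded by $C\varepsilon|\beta|\|J\|$ on this disc. Now $\hat\Delta_r-\Delta_r=\mathcal E(1)-\mathcal E(-1)$. The Schwarz lemma, applied to the odd part of $\mathcal E$, gains a factor $1/\Lambda$. We have proved the main result.

**Result 2.** *For every $0<\varepsilon\le1/2$ there is a random family of at most $C\varepsilon^{-1}\log\varepsilon^{-1}$ concentration waves, whose distribution depends only on $d,p,\varepsilon$, with the following property. For every interaction $J$ and every $r$, with probability at least $1-\varepsilon$,*

$$
|\hat Q_r-Q_r|\le C\varepsilon|\beta|\,\|J\|,\qquad|\hat\Delta_r-\Delta_r|\le C\varepsilon|\beta|\,\|J_{\rm o}\| \tag{17}
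$$

*hold simultaneously for all $m\in[-1,1]$ and all complex $|\beta|\le\beta_0$.*

The error in the asymmetry is proportional to the odd couplings, so a weak asymmetry is not masked by strong pair interactions.

The prediction is also stable against errors in the energies. An error $\eta$ in each energy changes $\tilde Y$ by at most $C\eta$, because the coefficients of $\Phi$ sum to 1. Adding $C\eta$ to the tolerance in Eq. (14) then adds only $C|\beta|\eta$ to the bounds (17).

### Lower temperatures

Fix $m$, and suppose that $f(\beta)=\Delta_r(m,\beta)$ is real analytic on $[0,\beta_*]$, so that cooling to $\beta_*$ crosses no singularity. Then $f$ is analytic and bounded in a bounded, simply connected neighborhood $\Omega$ of this interval. Let $\psi$ map the unit disc conformally onto $\Omega$, with $\psi(0)=0$ and $\psi(\zeta_*)=\beta_*$. Choose $0<\rho<|\zeta_*|$ such that $|\psi(\zeta)|\le\beta_0$ for $|\zeta|\le\rho$.

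By Eq. (17), the $n$th Taylor coefficients of $\hat\Delta_r\circ\psi$ and $f\circ\psi$ differ by at most $C\varepsilon\rho^{-n}$. Sum the first $n_*=\lceil\ln\varepsilon/\ln\rho\rceil$ terms of the former series at $\zeta_*$. The error is at most

$$
C\varepsilon\sum_{n<n_*}\Big(\frac{|\zeta_*|}{\rho}\Big)^n+\frac{|\zeta_*|^{n_*}}{1-|\zeta_*|}\sup_\Omega|f|=O(\varepsilon^\delta),\qquad\delta=\frac{\ln|\zeta_*|}{\ln\rho}>0 .
$$

The same argument applies to $Q_r$.

**Result 3.** *If $\Delta_r(m,\cdot)$ is real analytic on $[0,\beta_*]$, the energies of Result 2 determine $\Delta_r(m,\beta_*)$ with error $O(\varepsilon^\delta)$, with probability at least $1-\varepsilon$. The exponent $\delta>0$ and the implied constant depend only on $p$, $\|J\|$, $\beta_*$, $\Omega$ and $\sup_\Omega|\Delta_r|$.*

The domain $\Omega$ enters only in processing the energies. The states are unchanged.

### Sharpness

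To test whether fewer states could suffice, fix $m\notin\{0,\pm1\}$ and put $r_j=10^jr$. Choose $i\in\{1,\dots,M\}$ and $K\in\mathbb R^M$ with $\|K\|_1\le1$. Assign the following couplings to all translates, for $j=1,\dots,M$:

- coupling $1$ to the pair $\{0,r_i+r\}$;
- coupling $K_j$ to the triplet $\{0,r_j,2r_j\}$;
- coupling $-K_j$ to the triplet $\{0,r_{M+j},2r_{M+j}\}$.

Then $\|J\|\le8$. The triplet couplings sum to zero, and a prescribed edge belongs to at most one type of triplet. Hence $\|\nu_{\rm o}\|_*\le3\|K\|_\infty$.

In Eq. (9), $V_r=0$. The second-order terms that are even in $K$ cancel in $\Delta_r$. The remaining terms are averages $\langle\phi_0\phi_r\phi_B\phi_{B'}\rangle_0$, where $B$ is a unit pair and $B'$ consists of two or three sites of a triplet. Such an average vanishes unless every site occurs at least twice.

All differences within $B'$ are multiples of $10r$. So $B'$ contains at most one site of $\{0,r\}$ and at most one site of $B$. It must therefore be a pair that closes a triangle. There are exactly two such triangles, with third site $r_i+r$ or $-r_i$. Each has average $(1-m^2)^3$ and coefficient $V_{r_i}=2mK_i$. With Eq. (8), we obtain

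$$
|\Delta_r-D_m\beta^2K_i|\le C\beta^3\|K\|_\infty,\qquad D_m=8m(1-m^2)^3 . \tag{18}
$$

The energies of any $k$ states have the form $e^{(i)}+\Pi K$, where $e^{(i)}$ is independent of $K$ and the $k\times M$ matrix $\Pi$ is independent of $i$.

*Fixed states.* Take $M>k+(2k)^k$, and choose a basis of maximal volume among the columns of $\Pi$. By Cramer's rule, every other column has coordinates in $[-1,1]$ in this basis. By the pigeonhole principle, two such columns $j\ne j'$ have coordinates that differ by at most $1/k$ each.

Expressing their difference in the basis gives a vector $v$ with $\Pi v=0$, $v_j=\|v\|_\infty=1$ and $\|v\|_1\le3$. The two interactions with $i=j$ and $K=\pm v/3$ have identical energies on all $k$ states. Their asymmetries are opposite, and by Eq. (18) they have modulus at least $|D_m|\beta^2/6$ for small $\beta$.

*Random states.* Take $M=2k$, with $i$ uniform, and $K=u/M$ with $u$ uniform in $[-1,1]^M$. Condition on the states and on any other randomness in the prediction rule. Appending rows if necessary, assume that $\Pi$ has rank $k$.

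Let $\hat u_i$ be the prediction for the $i$th interaction, multiplied by $M/(D_m\beta^2)$ and clipped to $[-1,1]$. The vector $\hat u$ is a function of $\Pi u$. Consider the set of $u$ in the cube with $\|u-\hat u\|_2\le\sqrt M/20$. Its projection on the row space of $\Pi$ lies in a $k$-dimensional ball of radius $\sqrt M$. Each fiber lies in a $k$-dimensional ball of radius $\sqrt M/20$.

A $k$-dimensional ball of radius $\varrho$ has volume at most $(2\pi e\varrho^2/k)^{k/2}$. The set therefore has probability at most $(\pi e/20)^k\le1/2$. Hence the mean of $(u_i-\hat u_i)^2$, over $i$ and $u$, is at least $1/800$. Since $|u_i-\hat u_i|\le2$, the mean of $|u_i-\hat u_i|$ is at least $1/1600$.

By Eq. (18),

$$
|u_i-\hat u_i|\le\frac{M\,|\text{prediction}-\Delta_r|}{|D_m|\beta^2}+\frac{C\beta}{|D_m|}.
$$

For small $\beta$ the last term is at most $1/3200$. Averaging gives the second part of the following statement.

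**Result 4.** *For $m\notin\{0,\pm1\}$ there is $\beta_1(m)>0$ such that the following holds for all $0<\beta\le\beta_1(m)$ and all $k$. Consider any rule that predicts $\Delta_r(m,\beta)$ from the energies of $k$ states chosen in advance.*

*(a) If the states and the rule are deterministic, the error is at least $|D_m|\beta^2/6$ for some finite-range pair and triplet interaction with $\|J\|\le8$.*

*(b) If they may be random, the mean error is at least $|D_m|\beta^2/(6400k)$ for some such interaction.*

Part (a) shows that the order $\beta^2$ in Eq. (10) cannot be improved by any finite number of fixed states. When the range is unknown, the higher moments sought in Refs. [4,5] cannot be supplied by enlarging a fixed family.

Part (b) matches Result 2 up to the logarithm. Clip the prediction (16) to $[-2,2]$, and return 0 if it is undefined, so that the exceptional event adds only $O(\varepsilon)$ to the mean error. At fixed $m$ and small fixed $\beta$, the best worst-case mean error over $\|J\|\le8$ then lies between constant multiples of $1/k$ and $(\log k)/k$.

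These results have limits. The constants are not optimized and $\beta_0$ is very small, so realistic temperatures are covered by Result 3, whose exponent we do not claim to be optimal. We count energies of infinite states, and a finite supercell that approximates them must still resolve the interaction range. For a short, known list of clusters, a direct fit is cheaper. The lower bounds concern states chosen in advance and do not impose point-group symmetry on $J$. Ordered phases and non-summable elastic interactions are not treated, and we report no numerical test.

## III. Conclusions

We have determined, up to a logarithm, how many special microscopic states are needed to predict the compositional asymmetry at high temperature when the interaction range is unknown. Two fixed states give the first order in $1/T$ exactly, and no finite fixed family gives the second. Concentration waves with a random incommensurate wave vector give all orders and all compositions with error $O(\varepsilon)$, using $O(\varepsilon^{-1}\log\varepsilon^{-1})$ energies, while order $\varepsilon^{-1}$ energies are necessary. The same states, chosen without reference to the couplings, their range or the temperature, give a convergent prediction down to the first singularity of the disordered phase.
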